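\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\DSF}{DSF}

\title{Coalescence in the 2d-Directed Spanning Forest:\\ a proof by deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Directed Spanning Forest (DSF) links each point of a planar Poisson process to the nearest point on its right. Coupier and Tran showed that it is almost surely a single tree. We give a short proof from first principles. If there were three trees, erasing finitely many points would create a tree with a leftmost vertex, which stationarity forbids. No point is inserted, and no estimate on the number of edges crossing a box is needed. The argument extends to every norm and to stationary deletion-tolerant processes of finite intensity in general position. We also recover the results of Coupier and Tran on Boolean holes and on bi-infinite paths.
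\end{abstract}

\noindent Keywords: Directed Spanning Forest; Coalescence; Deletion tolerance; Mass transport.\\
\noindent AMS Classification: 60D05, 60G55

\section{Introduction}

Let $N$ be a Poisson point process (PPP) of intensity $1$ on $\R^2$, seen as a random set. A point $(x,y)$ has abscissa $x$ and ordinate $y$, and one point is \textit{to the right} of another when its abscissa is strictly larger. The \textit{ancestor} of $X\in N$ is the nearest point of $N$ to the right of $X$. Joining every point to its ancestor gives the \textit{Directed Spanning Forest} (DSF), which Baccelli and Bordenave \cite{BB} introduced in their study of the Radial Spanning Tree. This note gives a simpler proof of the following result of Coupier and Tran \cite{CT}.

\begin{theorem}
\label{th1}
Almost surely (a.s.), the DSF of $N$ consists of a single tree.
\end{theorem}

\noindent
Equivalently, any two points of $N$ have a common ancestor of some generation. Other intensities and other directions reduce to this case by scaling and rotation.

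\medskip
We know of three earlier approaches. The proof in \cite{CT} adapts the method of Licea and Newman \cite{LN}, which builds on that of Burton and Keane \cite{BK}. Assuming that coalescence fails, and using a renewal theorem of \cite{BB}, it finds a box from which three disjoint paths leave through the east side with positive probability. It then empties a region around the box and inserts a circular shield of new points, which steers all incoming paths away from the middle one. A bound on edge lengths shows that the new points do not divert the three paths. Finally, the number of shielded boxes in a window of side $L$, of order $L^2$, contradicts an $O(L^{3/2})$ bound on the mean number of edges leaving the window.

The second approach explores two paths jointly and extracts a renewal structure. It is due to Coupier, Saha, Sarkar and Tran \cite{CSST}, and was carried to other norms and dimensions by Pal and Saha \cite{PS} and Garcia-Sanchez \cite{GS1}. It is much longer, and it gives more: tails of coalescence times and convergence to the Brownian web.

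The third approach is a dichotomy, proved by Chaika and Krishnan \cite{CK} on $\Z^2$ and by Garcia-Sanchez \cite{GS2} in the continuum. A stationary planar directed forest with finite edge intensity, whose paths go to infinity along a fixed direction, is either one tree with one end or infinitely many trees with two ends. To deduce Theorem \ref{th1} from this, one must still check the hypotheses and exclude the second case by a local modification.

\medskip
From \cite{LN,CT} we keep the idea of isolating the middle one of three paths, and from \cite{CT} the remark that a path survives the deletion of points outside it. The new observation is that \textit{no shield is needed}. Empty a long enough stretch of the corridor between the two outer paths. Then no edge jumps over this stretch, because a fixed vertex of an outer path is always a closer target. The middle tree is thus confined to the corridor, and it has a leftmost vertex.

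This step is deterministic and rests on one triangle inequality. It is combined with two standard facts, whose short proofs are included. The first is that deleting finitely many Poisson points preserves almost sure properties; see Holroyd and Soo \cite{HS}. The second is the mass transport principle \cite{BLPS,HP}, by which an infinite tree cannot have a distinguished vertex. Brito, Damron and Hanson \cite{BDH} also use mass transport after a local modification, in first passage percolation.

\medskip
Section \ref{proof} contains the whole proof of Theorem \ref{th1}, and uses only basic properties of the PPP. The remaining sections are complements. Section \ref{general} treats other norms and other point processes, including the PPP with random holes. Section \ref{biinfinite} deals with bi-infinite paths, and Section \ref{remark} shows that stationarity alone would not suffice.

\section{Proof of Theorem \ref{th1}}
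\label{proof}

\subsection{Counting the trees}

A \textit{configuration} is a locally finite set $\omega\subset\R^2$ whose abscissas are distinct and unbounded from above, and in which no point is equidistant from two others. Its forest $\DSF(\omega)$ is well defined. The PPP is a.s.\ a configuration, and a configuration minus a finite set is again a configuration.

We identify the edge from $X$ to its ancestor $Y$ with the half-open segment $[X,Y)$. A \textit{path} starts at a vertex and follows its successive ancestors forever; by local finiteness it is unbounded. A \textit{tree} is a connected component of the graph. Two paths lie in the same tree if and only if they eventually coincide. Paths and trees are identified with the unions of their edges.

\begin{lemma}
\label{nearest}
If $P$ lies on an edge $[X,Y)$ of $\DSF(\omega)$, then $Y$ is the unique nearest point of $\omega$ to the right of $P$. In particular, distinct trees are disjoint subsets of $\R^2$.
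\end{lemma}

\begin{proof}
Any $W\in\omega\setminus\{Y\}$ to the right of $P$ is also to the right of $X$, so
$$
|X-P|+|P-Y| = |X-Y| < |X-W| \leq |X-P|+|P-W| .
$$
Hence $|P-Y|<|P-W|$. It follows that all edges containing $P$ end at the same vertex.
\end{proof}

\begin{lemma}
\label{escape}
Almost surely, every path of $\DSF(N)$ has unbounded abscissa.
\end{lemma}

\begin{proof}
Fix an integer $k\geq1$. Call $h\in 10k\Z$ \textit{good} if the open disc $B((0,h),5k)$ contains exactly one point $W$ of $N$, and $W\in B((2k,h),k)$. These events are independent and have the same positive probability. So a.s.\ the good heights are unbounded in both directions.

A path staying in the strip $\{|x|\leq k\}$ is connected and unbounded, so it contains a point $P$ whose ordinate $h$ is good. Then $W$ is to the right of $P$ and $|P-W|<4k$, while all other points of $N$ are at distance at least $4k$ from $P$. By Lemma \ref{nearest} the path visits $W$, which is outside the strip. Thus a.s.\ no path stays in any of these strips.
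\end{proof}

A path $\gamma$ with unbounded abscissa is the graph of a continuous function $x\mapsto\gamma(x)$ on a half-line. By Lemma \ref{nearest} and the intermediate value theorem, two such paths from distinct trees keep the same vertical order wherever both are defined.

Let $\mathcal{L}$ be the set of configurations whose DSF contains a tree with a leftmost vertex. Here is the key lemma. It is deterministic, and is proved in Section \ref{keyproof}.

\begin{lemma}
\label{key}
Let $\omega$ be a configuration whose paths all have unbounded abscissa. If $\DSF(\omega)$ has at least three trees, then $\omega\setminus F\in\mathcal{L}$ for some finite $F\subset\omega$.
\end{lemma}

For the PPP, this conclusion is impossible.

\begin{lemma}
\label{noleftmost}
Almost surely, $N\setminus F\notin\mathcal{L}$ for all finite $F\subset N$.
\end{lemma}

\begin{proof}
For $z\in\Z^2$, let $C_z=z+[0,1)^2$. Let $M(z,z')$ count the points of $N\cap C_z$ whose tree has a leftmost vertex, located in $C_{z'}$. By stationarity,
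\begin{equation}
\label{transport}
\E\sum_{z\in\Z^2}M(z,0)=\E\sum_{z\in\Z^2}M(0,-z)\leq\E\card(N\cap C_0)<\infty .
\end{equation}
Every tree is infinite, so a leftmost vertex in $C_0$ would make the first sum infinite. Hence a.s.\ there is none in $C_0$, nor in any other cell: $\P(N\in\mathcal{L})=0$.

For a bounded Borel set $D$ of area $|D|$, the independence of $N\cap D$ and $N\setminus D$ gives
\begin{equation}
\label{deletion}
e^{-|D|}\,\P(N\setminus D\in\mathcal{L})=\P(N\cap D=\emptyset,\ N\in\mathcal{L})=0 .
\end{equation}
Every finite $F\subset N$ equals $N\cap D$ for some finite union $D$ of discs with rational centres and radii. There are only countably many such $D$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Lemmas \ref{escape}, \ref{key} and \ref{noleftmost}, there are a.s.\ at most two trees. For $k\in\Z$, let $A_k$ be the event that there are exactly two and that both meet the line $\{x=k\}$. By Lemma \ref{escape}, it suffices to show that $\P(A_k)=0$.

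Paths of the same tree eventually coincide, and paths of different trees keep their order. So on $A_k$, one tree lies entirely below the other on the line $\{x=k\}$. The supremum $h$ of the ordinates of the lower tree on this line is therefore finite. A vertical translation of $N$ preserves $A_k$ and shifts $h$ by the same amount. Hence the terms of
\begin{equation}
\label{height}
\P(A_k)=\sum_{j\in\Z}\P\big(A_k\cap\{j\leq h<j+1\}\big)
\end{equation}
are all equal, and so they are all zero.
\end{proof}

\subsection{Proof of Lemma \ref{key}}
\label{keyproof}

Take paths $\gamma_1,\gamma_2,\gamma_3$ in three distinct trees, and a number $a$ larger than their starting abscissas. Label them so that $\gamma_1<\gamma_2<\gamma_3$ on $[a,\infty)$. Define the corridor $U$ and its entrance $I$ by
$$
U=\{(x,y) \,;\, x>a,\ \gamma_1(x)<y<\gamma_3(x)\},\qquad I=\{a\}\times[\gamma_1(a),\gamma_3(a)] .
$$
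The set $U$ is open, its boundary is contained in $I\cup\gamma_1\cup\gamma_3$, and $U\cap\{x\leq c\}$ is bounded for every $c$. Choose a vertex $W$ of $\gamma_3$ with abscissa larger than $a$, and put
$$
r=\max_{P\in I}|P-W|,\qquad F=\omega\cap U\cap\{x\leq a+r\} .
$$
The set $F$ is finite and does not contain $W$. See Figure \ref{fig}.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!20] (0,0.2)--(0.6,0)--(1.65,0.2)--(2.25,0)--(2.25,2.2)--(1.75,2)--(0.8,2.3)--(0,2.1)--cycle;
\draw[thick,->] (-0.8,1.9)--(0.8,2.3)--(1.75,2)--(2.75,2.4)--(4,2.2)--(5.2,2.5)--(6.5,2.3) node[right]{$\gamma_3$};
\draw[thick,->] (-0.6,0.4)--(0.6,0)--(1.65,0.2)--(2.85,-0.2)--(4.1,0.1)--(5.3,-0.1)--(6.5,0.1) node[right]{$\gamma_1$};
\draw[dashed] (-0.5,1.2)--(0.4,1.05)--(1.2,1.2)--(2.1,1.1)--(3.2,1.1);
\draw[thick,->] (3.2,1.1)--(3.9,1.2)--(4.7,1)--(5.6,1.25)--(6.5,1.15) node[right]{$\gamma_2'$};
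\draw[very thick] (0,0.2)--(0,2.1);
\node[left] at (0,0.75) {$I$};
\fill (0.8,2.3) circle (1.6pt) node[above]{$W$};
\fill (3.2,1.1) circle (1.6pt);
\node at (4.7,1.7) {$U$};
\draw[<->] (0,-0.4)--(2.25,-0.4) node[midway,below]{$r$};
\end{tikzpicture}
\caption{\small\textit{Sketch of the deletion. The points in the grey zone are erased. An edge through $I$ cannot clear this zone, since $W$ would be closer.}}
\label{fig}
\end{figure}

From now on we work in $\DSF(\omega\setminus F)$. An edge whose two ends are not deleted remains an edge. So $\gamma_1$, $\gamma_3$ and a tail $\gamma_2'\subset U$ of $\gamma_2$ are still paths. They never meet, so they lie in distinct trees. By Lemma \ref{nearest}, the tree $T$ containing $\gamma_2'$ is disjoint from $\gamma_1\cup\gamma_3$.

Suppose that $T$ has a vertex outside $U$. The path from that vertex joins $\gamma_2'$, so it has an edge $[X,Y)$ with $X\notin U$ and $Y\in U$. This edge contains a boundary point $P$ of $U$, and necessarily $P\in I$. As $W$ is to the right of $P$, Lemma \ref{nearest} gives
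$$
|P-Y|\leq|P-W|\leq r .
$$
But then $Y\in F$, a contradiction.

Thus all vertices of $T$ are in $U$. Only finitely many of them lie in any half-plane $\{x\leq c\}$, so $T$ has a leftmost vertex. This proves Lemma \ref{key} and completes the proof of Theorem \ref{th1}. \qed

\section{DSF on other point processes}
\label{general}

In this section and the next, $|\cdot|$ is any norm on $\R^2$, and ancestors and configurations are defined with that norm. A point process $\Pi$ is \textit{deletion-tolerant} if, for every bounded Borel set $D$, the law of $\Pi\setminus D$ is absolutely continuous with respect to that of $\Pi$. Equivalent definitions are given in \cite{HS}.

\begin{theorem}
\label{th2}
Let $\Pi$ be a stationary, deletion-tolerant point process of finite intensity which is a.s.\ a configuration. Then $\DSF(\Pi)$ is a.s.\ a single tree.
\end{theorem}

\begin{proof}
The proofs of Lemmas \ref{nearest} and \ref{key} are valid for any norm. Relations \eqref{transport} and \eqref{height} need only stationarity and finite intensity. Deletion tolerance replaces \eqref{deletion}: by the argument with rational discs, any a.s.\ property of $\Pi$ holds a.s.\ for all the sets $\Pi\setminus F$ with $F$ finite. Only Lemma \ref{escape} requires another proof.

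Fix an integer $k\geq1$ and let $S=\{|x|\leq k\}$. Let $H(\omega)$ be the set of $j\in\Z$ such that no edge of $\DSF(\omega)$ with both ends in $S$ meets the line $\{y=j\}$. As in \eqref{height}, the set $H(\Pi)$ a.s.\ has neither a largest nor a smallest element. So a.s.\ the same is true of $H(\Pi\setminus F)$ for every finite $F$.

Choose $W\in\Pi$ with abscissa larger than $k$, let $J=[-k,k]\times\{0\}$, and consider the finite set
$$
F=\{Y\in\Pi\cap S \,;\, |P-Y|\leq|P-W| \mbox{ for some } P\in J\} .
$$
Since $W\notin F$, Lemma \ref{nearest} shows that $0\in H(\Pi\setminus F)$. This set is therefore unbounded in both directions. If a path of $\DSF(\Pi)$ stayed in $S$, one of its tails would be a path of $\DSF(\Pi\setminus F)$. That tail would be confined between two levels of $H(\Pi\setminus F)$, and so would be bounded, which is impossible.
\end{proof}

Theorem \ref{th2} applies to the PPP with any norm, since spheres have zero area and ties a.s.\ do not occur. For the $\ell^p$ norms this was known from \cite{PS,GS1}.

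It also applies to the PPP with random holes. Let $\Gamma$ be a Boolean model independent of $N$, made of discs with Poisson centres of intensity $\lambda$ and i.i.d.\ radii distributed as $\rho$, where $\E\rho^2<\infty$. The process $\Pi=N\setminus\Gamma$ is stationary and ergodic (see \cite[Chapter 2]{MR}), with intensity $e^{-\lambda\pi\E\rho^2}>0$. So it is a.s.\ nonempty, and by stationarity its abscissas are unbounded from above. Being a subset of $N$, it is then a.s.\ a configuration. The event $\{N\cap D=\emptyset\}$ is independent of $\Pi\setminus D$, so
$$
e^{-|D|}\,\P(\Pi\setminus D\in\cdot\,)\leq\P(\Pi\in\cdot\,)
$$
and $\Pi$ is deletion-tolerant. Hence $\DSF(N\setminus\Gamma)$ is a.s.\ a tree. For bounded radii, this is the second theorem of \cite{CT}.

\section{Absence of bi-infinite paths}
\label{biinfinite}

A \textit{bi-infinite path} is a sequence $(X_n)_{n\in\Z}$, up to a shift of indices, in which $X_{n+1}$ is the ancestor of $X_n$ for every $n$. For the Euclidean PPP, the next statement is the third theorem of \cite{CT}. That it follows from coalescence is known in general \cite{CK,GS2}; we include the short argument.

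\begin{theorem}
\label{th3}
Under the hypotheses of Theorem \ref{th2}, $\DSF(\Pi)$ a.s.\ contains no bi-infinite path.
\end{theorem}

\begin{proof}
Let $V$ be the set of vertices lying on bi-infinite paths. Each $Y\in V$ has its ancestor in $V$, and is the ancestor of $d(Y)\geq1$ points of $V$. Apply the equality in \eqref{transport} with $M(z,z')$ now counting the points of $V\cap C_z$ whose ancestor is in $C_{z'}$. This gives
$$
\E\sum_{Y\in V\cap C_0}d(Y)=\E\card(V\cap C_0)<\infty ,
$$
so a.s.\ $d=1$ on $V$. Two bi-infinite paths sharing a vertex are therefore equal, and by Theorem \ref{th2} there is at most one bi-infinite path. If it exists, it meets $\{x=k\}$ at exactly one point for every large integer $k$. Taking for $h$ the ordinate of that point, the argument of \eqref{height} shows that this has probability zero.
\end{proof}

\section{A closing remark}
\label{remark}

Deletion tolerance cannot be omitted from Theorem \ref{th2}. Move the points of $\Z\times2\Z$ by independent uniform vectors in the disc of radius $1/10$, and translate the result by an independent uniform vector of $[0,1)\times[0,2)$. This process is stationary, has finite intensity and is a.s.\ a configuration for the Euclidean norm. Each point is within distance $1.2$ of the next point of its row, and at distance at least $1.8$ from every other point to its right. So every row is a separate tree, and also a bi-infinite path.

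Garcia-Sanchez \cite{GS2} asks for minimal assumptions that decide between the two cases of his dichotomy. Theorem \ref{th2} gives a sufficient condition for the DSF rule; it does not address general planar forests.

\end{document}
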